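\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\ind}{\mathbb I}
\allowdisplaybreaks

\title[Wang--Landau with the flat histogram rule]{The Wang--Landau
Algorithm with the Flat Histogram Rule:\\ a Consistency Criterion and
the Size of the Saturation Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Wang--Landau algorithm} estimates a density of states by a
self-interacting walk whose step size is halved each time the histogram
of visits is flat. Simulations indicate that its error \emph{saturates},
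but the rigorous convergence theorems do not cover this rule. We settle
the question on every finite state space, for every irreducible
reversible proposal and at least three bins. For a general sequence of
step sizes and flatness tolerances, the estimate converges almost
surely. Its limit is almost surely correct if the step sizes are not
summable or the tolerances vanish, and almost surely wrong otherwise.
The original algorithm falls in the second case. We also find the size
of its final error: when flatness is tested every $m$ steps and
$m\to\infty$, the error is asymptotically Gaussian of order $m^{-1/2}$,
with an explicit log-periodic variance. An infinitely long run is as
accurate as about $5.55\,m$ steps of the ideally weighted chain. Finally,
weighted empirical means of the same run remove the error and satisfy a
stable central limit theorem.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 65C05, 62L20, 60F05, 60F15, 82M31.

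\section{Framework, algorithm and motivations}

Many computations in statistical physics, chemistry and Bayesian
statistics require the relative sizes of the level sets of a function.
The standard example is the \emph{density of states} of a spin system,
which determines its free energy at every temperature. These sizes span
many orders of magnitude, so plain sampling misses most of the levels.
Wang and Landau \cite{WL1,WL2} proposed a walk that penalizes the levels
it has visited and reads the density of states from the penalties. It
has become one of the most widely used Monte Carlo methods.

Formally, let $\X$ be a finite set, $\mu$ a positive probability on $\X$,
and $Q$ a Markov kernel reversible with respect to $\mu$. A surjective
map $I:\X\to\{1,\dots,d\}$ divides $\X$ into \emph{bins}, and the unknowns
are $p_i:=\mu(I=i)$. Fix $X_0\in\X$ and $\theta_0\in\mathbb R^d$. Given
$(X_n,\theta_n)$, a state $y$ is drawn from $Q(X_n,\cdot)$ and is accepted
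as $X_{n+1}$ with probability
\[
\min\{1,\exp(\theta_{n,I(X_n)}-\theta_{n,I(y)})\};
\]
otherwise $X_{n+1}=X_n$. Then
\begin{equation}\label{eq:update}
\theta_{n+1}=\theta_n+\Gamma_{n+1}\mathbf e_{I(X_{n+1})},
\end{equation}
where $\mathbf e_1,\dots,\mathbf e_d$ is the canonical basis. The current
estimate is $\widehat p_{n,i}:=e^{\theta_{n,i}}/\sum_je^{\theta_{n,j}}$.

The steps $\Gamma_n$ are chosen by the \emph{flat histogram rule}. Its
parameters are the step sizes $\gamma_k$, the tolerances $c_k$ and the
number $m\ge1$ of steps between two tests. Set $\tau_0:=0$. Stage $k$
consists of the steps $\tau_{k-1}<n\le\tau_k$, for which
$\Gamma_n=\gamma_k$. Its length $L_k:=\tau_k-\tau_{k-1}$ is the first
$\ell\in\{m,2m,\dots\}$ such that
\begin{equation}\label{eq:flat}
\min_i\#\{\tau_{k-1}<n\le\tau_{k-1}+\ell:\ I(X_n)=i\}\ \ge\ (1-c_k)\frac{\ell}{d}.
\end{equation}
The original algorithm has $\gamma_k=2^{1-k}$ and a constant tolerance,
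typically $c_k=0.2$.

Does $\widehat p_n$ converge to $p$? The physics literature contains
arguments for both answers. Zhou and Bhatt \cite{ZB} argued for
convergence. Yan and de Pablo \cite{YdP} observed that the error stops
decreasing, and later simulations agree (e.g.\ \cite{BP1,BFS}).
Belardinelli and Pereyra \cite{BP2} attributed this saturation to the
summability of $(\gamma_k)$, and theirs is the closest earlier work. Their
argument is not a proof: it does not control the random lengths $L_k$,
and it does not rule out that the limit is the correct one (see Remark
\ref{rem:BP}). Recent papers still describe convergence as proved
\cite{NH}, or saturation as a fact \cite{FBH}.

In the mathematical literature, Atchad\'e and Liu \cite{AL} proved
consistency for suitably chosen step sizes. Jacob and Ryder \cite{JR}
proved that each stage ends, for proposals bounded from below, and noted
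that the convergence properties of the algorithm were still unknown.
Deterministic steps are treated in \cite{LLC,FJKLS}, and random steps in
\cite{FJLS}. These last three works assume $\sum_n\Gamma_n=\infty$, which
for the rule \eqref{eq:flat} is itself a question about the trajectory.

In the present paper we prove that the original algorithm is
inconsistent with probability one. More generally, we give a necessary
and sufficient condition for consistency, stated in terms of the
deterministic parameters $(\gamma_k,c_k)$ only. We then compute the
asymptotic law of the final error for large $m$, and we show how to
remove this error. No truncation of $\theta_n$ is used, and local or
periodic proposals, such as single spin flips, are allowed.

The main tool is a decomposition of the pair formed by the penalties and
the histogram. These two processes evolve at different rates but are
driven by the same martingale increments. Joint decompositions of a
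recursion and its weighted empirical means, leading to stable limits with
random covariance, are used for reinforced processes in \cite{ACG}. Our
noise is Markovian, so we obtain the increments from the Poisson equation,
as in \cite{BMP}. We also use the comparison with a mean flow \cite{Ben}
and the general scheme of the non-convergence proof in \cite{Pem}.

Section \ref{sec:ass} fixes the notation and the assumptions. Sections
\ref{sec:main} and \ref{sec:stat} state the results, which are proved in
Sections \ref{sec:proofs} and \ref{sec:proofs-stat}. Appendix
\ref{app:stab} proves a stability estimate, and Appendix \ref{app:mart}
collects the facts on martingales that we need.

\section{Notation and assumptions}\label{sec:ass}

We write $|\cdot|$ for the Euclidean norm and $\Pi$ for the orthogonal
projection onto $\HH:=\{z\in\mathbb R^d:\sum_iz_i=0\}$. Logarithms of
vectors are taken componentwise. We set $\F_n:=\sigma(X_0,\dots,X_n)$, so
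that $\Gamma_{n+1}$ is $\F_n$-measurable, and $T_n:=\sum_{t\le n}\Gamma_t$.
The letter $C$ denotes a finite constant that may change from line to
line. The following two assumptions are in force throughout.

\begin{ass}\label{ass:Q}
The kernel $Q$ is irreducible and $d\ge3$.
\end{ass}

\begin{ass}\label{ass:steps}
The sequences $\gamma_k\in(0,1]$ and $c_k\in(0,1)$ are non-increasing, and
$\gamma_k^q=O(c_k/k)$ for some $q\ge1$. We set $c:=\lim_kc_k$.
\end{ass}

The last condition covers geometric or polynomial step sizes, with
tolerances that are constant or decay like a power of $\gamma_k$. It holds
automatically when $c>0$ and $\sum_k\gamma_k<\infty$.

The \emph{error} of the algorithm is
\[
Z_n:=\Pi(\theta_n-\log p)\in\HH .
\]
Thus $Z_{n,i}=Z_{n,j}$ means that the ratio $p_i/p_j$ is estimated
exactly, and $Z_n=0$ means $\widehat p_n=p$. With
$f(x):=\Pi\mathbf e_{I(x)}$, the dynamics \eqref{eq:update} becomes
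\begin{equation}\label{eq:Z}
Z_{n+1}=Z_n+\Gamma_{n+1}f(X_{n+1}),\qquad |f|\le1 .
\end{equation}
The kernel that generates $X_{n+1}$ depends on $\theta_n$ only through
$Z_n$, and we call it $P_{Z_n}$. Each $P_z$ is irreducible. Its invariant
law $\pi_z$ gives bin $i$ the mass
\[
\varphi_i(z):=\frac{e^{-z_i}}{\sum_je^{-z_j}},\qquad\text{so that}\qquad
h(z):=\pi_z(f)=\Pi\varphi(z).
\]
We denote by $\Sigma(z)$ the asymptotic covariance matrix of
$n^{-1/2}\sum_{t\le n}f(X_t)$ for the homogeneous chain with kernel $P_z$.
We call $P_0$ the \emph{ideal chain}.

Finally, let $\rho(y):=d\max_i(-y_i)$ for $y\in\HH$. This function is
subadditive and positively homogeneous, with $0\le\rho(y)\le d|y|$ and
$\rho(f(x))=1$. The test \eqref{eq:flat} reads
\begin{equation}\label{eq:flat2}
\rho\Big(\sum_{t=\tau_{k-1}+1}^{\tau_{k-1}+\ell}f(X_t)\Big)\le c_k\ell,
\qquad\text{that is}\qquad
\rho(Z_{\tau_{k-1}+\ell}-Z_{\tau_{k-1}})\le c_k\gamma_k\ell .
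\end{equation}
The corresponding quantity at equilibrium is
$R(z):=\rho(h(z))=1-d\min_i\varphi_i(z)$, which vanishes only at $z=0$.

\section{Main results on the error process}\label{sec:main}

The first result says that the algorithm always has a limit.

\begin{theo}\label{th:conv}
Almost surely every stage ends, and $Z_n$ converges to a finite random
vector $Z_\infty$ with $R(Z_\infty)\le c$. Moreover, $Z_\infty=0$ almost
surely on $\{T_\infty=\infty\}$.
\end{theo}

The second one decides whether this limit is correct.

\begin{theo}\label{th:dich}
The following dichotomy holds.
\begin{itemize}
\item[(a)] If $\sum_k\gamma_k=\infty$ or $c=0$, then $P(Z_\infty=0)=1$.
\item[(b)] If $\sum_k\gamma_k<\infty$ and $c>0$, then $P(Z_\infty=0)=0$.
More precisely, $T_\infty<\infty$ almost surely, and almost surely on
$\{R(Z_\infty)<c\}$ the coordinates of $Z_\infty$ are pairwise distinct.
\end{itemize}
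\end{theo}

To describe the size of the error in case (b), we set, for
$\beta\in(0,1)$ and $x>0$,
\[
\psi_\beta(x):=\frac12\sum_{k\in\mathbb Z}x\beta^k\big(1-e^{-2x\beta^k}\big)
\exp\Big(-\frac{2x\beta^{k+1}}{1-\beta}\Big).
\]
This function is continuous and positive, and
$\psi_\beta(\beta x)=\psi_\beta(x)$. Hence it is bounded away from $0$ and
$\infty$.

\begin{theo}\label{th:size}
Let $\gamma_k=\gamma_1\beta^{k-1}$ and $c_k=c\in(0,1)$. As $m\to\infty$, with
all the other data fixed,
\[
\frac{\sqrt m}{d\sqrt{\psi_\beta(m\gamma_1/d)}}\;Z_\infty\ \longrightarrow\
\mathcal N\big(0,\Sigma(0)\big)\qquad\text{in distribution.}
\]
\end{theo}

\begin{rem}\label{rem:BP}
The argument of \cite{BP2} uses only that each stage is finite and that
$\sum_k\gamma_k<\infty$. Both facts hold for $\gamma_k=2^{1-k}$ and
$c_k=1/(k+1)$, where the algorithm is consistent by Theorem
\ref{th:dich}(a). So halving the step size causes saturation only in
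combination with a tolerance that stays positive.
\end{rem}

\begin{rem}
Part (b) fails for $d=2$. Take $\X=\{1,2\}$, $I(x)=x$, $Q(1,2)=Q(2,1)=1$,
$\theta_0=0$ and $m=2$. Then every proposal is accepted and $Z_{\tau_k}=0$
for all $k$. For $d\ge3$, we do not determine whether the boundary event
$\{R(Z_\infty)=c\}$ can have positive probability in case (b). On that
event $Z_\infty\ne0$ in any case.
\end{rem}

\begin{example}
For the Ising model on a finite graph with at least three energy levels,
take $\mu$ uniform, $Q$ a uniformly chosen spin flip, and the energy
levels as bins. With the original parameters, the estimated density of
states converges almost surely to a wrong one.

For $\beta=1/2$, the mean of $\psi_\beta(e^u)$ over a period is
\[
\frac1{2\log2}\int_0^\infty(e^{-2y}-e^{-4y})\,dy=\frac1{8\log 2}.
\]
Its $j$-th Fourier coefficient has relative modulus
$(\pi\omega_j/\sinh\pi\omega_j)^{1/2}$, with $\omega_j=2\pi j/\log2$, so the
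relative oscillation is below $10^{-5}$. By comparison, the centered
logarithm of the histogram of $n$ steps of the ideal chain has asymptotic
covariance $d^2\Sigma(0)/n$. For large $m$, an infinite run of the original
algorithm is therefore worth
\[
n\approx(8\log2)\,m\approx5.55\,m
\]
steps of the ideal chain, whatever the fixed tolerance $c$.
\end{example}

\section{A result for statistical applications}\label{sec:stat}

The saturation error can be removed without changing the walk. Following
the usual reweighting principle (see \cite{Berg,FJKLS}), we consider the
weighted empirical means
\[
N_{n,i}:=\frac1n\sum_{t=1}^n\widehat p_{t-1,i}\,\ind_{\{I(X_t)=i\}} .
\]

\begin{theo}\label{th:stat}
In case (b) of Theorem \ref{th:dich}, $N_n/\sum_iN_{n,i}\to p$ almost
surely. Moreover, with $D:=\mathrm{diag}(\varphi(Z_\infty))$,
\[
\sqrt n\;\Pi(\log N_n-\log p)\ \longrightarrow\
\mathcal N\big(0,\ \Pi D^{-1}\Sigma(Z_\infty)D^{-1}\Pi\big)\qquad\text{stably.}
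\]
\end{theo}

In particular, the observable vector $\Pi(\theta_n-\log N_n)$ converges
almost surely to $Z_\infty$. A single run thus reveals its own saturation
error.

\section{Proofs of the results on the error process}\label{sec:proofs}

\subsection{Decomposition of the penalties and of the histogram}

Let $F(z,x)$ be a vector- or matrix-valued function, locally Lipschitz in
$z$, and put $\overline F(z):=\pi_z(F(z,\cdot))$. Since $P_z$ is irreducible
and locally Lipschitz in $z$, the Poisson equation
$g-P_zg=F-\overline F$ has the locally Lipschitz solution
\[
g(z,\cdot):=(\mathrm{Id}-P_z+\mathbf 1\pi_z)^{-1}\big(F(z,\cdot)-\overline F(z)\big).
\]
Write $Pg(z,x):=\sum_yP_z(x,y)g(z,y)$ and define the martingale increments
\[
\Delta M^F_t:=g(Z_{t-1},X_t)-Pg(Z_{t-1},X_{t-1}).
\]
They are bounded as long as $Z_{t-1}$ lies in a given compact set.

\begin{lem}\label{lem:dec}
For each compact $K\subset\HH$ there is $C$ such that, whenever
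$Z_n,\dots,Z_{n'}\in K$, for all real weights $w_t$,
\[
\Big|\sum_{t=n+1}^{n'}w_t\big(F(Z_{t-1},X_t)-\overline F(Z_{t-1})-\Delta M^F_t\big)\Big|
\le C\Big(|w_{n+1}|+\sum_{t=n+1}^{n'-1}|w_{t+1}-w_t|+\sum_{t=n+1}^{n'}|w_t|\Gamma_t\Big).
\]
The same holds with $F(Z_{t-1},X_{t-1})$ in place of $F(Z_{t-1},X_t)$.
\end{lem}

\begin{proof}
With $U_t:=Pg(Z_t,X_t)$, the term multiplying $w_t$ equals
$U_{t-1}-Pg(Z_{t-1},X_t)=U_{t-1}-U_t+O(\Gamma_t)$. Summation by parts gives
the bound. For the second claim, add $F(Z_t,X_t)$ to $U_t$.
\end{proof}

For $F=f$ we simply write $\Delta M_t$. Its conditional covariance is
$v(Z_{t-1},X_{t-1})$, where $v(z,x)$ is the covariance matrix of
$g(z,\cdot)$ under $P_z(x,\cdot)$. The function $v$ is locally Lipschitz,
and $\overline v=\Sigma$. We also set
\begin{equation}\label{eq:B}
\xi_t:=f(X_t)-h(Z_{t-1}),\qquad B_t:=\sum_{s\le t}\Gamma_s\xi_s,\qquad
\text{so that}\quad Z_t=Z_0+\sum_{s\le t}\Gamma_sh(Z_{s-1})+B_t .
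\end{equation}
In Lemma \ref{lem:dec}, the weights $w_t=\Gamma_t$ describe the penalties
and the weights $w_t=1$ describe the histogram. To apply it we need the
following stability estimate, proved in Appendix \ref{app:stab}.

\begin{lem}\label{lem:stab}
There are $r\ge1$ and $C$, depending only on $Q$, $I$ and $\theta_0$, with
the following properties.
\begin{itemize}
\item[(a)] If $\nu$ is a finite stopping time and
$\vartheta:=\inf\{n\ge\nu:|Z_n|\le r\}$, then
$E[T_\vartheta-T_\nu\,|\,\F_\nu]\le C(1+|Z_\nu|)$.
\item[(b)] $P(\max_{t\le n}|Z_t|>x)\le2\exp(-x^2/(Cn))$ for all $n\ge1$ and
$x\ge C$.
\end{itemize}
\end{lem}

The next two lemmas treat the penalties and the histogram in turn. Their
constants do not depend on $m$.

\begin{lem}\label{lem:trap}
There are $\kappa,C>0$ and events $E_n(\varepsilon)$, for
$0<\varepsilon\le1/C$, such that
\begin{equation}\label{eq:En}
P\big(E_n(\varepsilon)\cap\{\Gamma_{n+1}\le\gamma\}\big)\le2d\,e^{-\varepsilon^2/(C\gamma)}
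\qquad\text{for all }\gamma>0,
\end{equation}
and the following holds. If $|Z_n|\le r$, $\Gamma_{n+1}\le\varepsilon$, and no
$E_s(\varepsilon)$ with $n\le s<n'$ occurs, then
\[
|Z_t|\le re^{-\kappa(T_t-T_n)}+C\varepsilon\qquad\text{for }n\le t\le n'.
\]
\end{lem}

\begin{proof}
Let $K:=\{|z|\le3r\}$ and $n^+:=\inf\{t:T_t-T_n\ge1\}$, and set
\[
E_n(\varepsilon):=\Big\{\sup_{n<t\le n^+}\Big|\sum_{s=n+1}^t
\Gamma_s\Delta M_s\ind_{\{Z_{s-1}\in K\}}\Big|>\varepsilon\Big\}.
\]
On the window $(n,n^+]$ we have $\sum\Gamma_s\le2$ and
$\sum\Gamma_s^2\le2\Gamma_{n+1}$. So \eqref{eq:En} follows from Azuma's
inequality \eqref{eq:azuma}.

The matrix $-Dh=\mathrm{diag}(\varphi)-\varphi\varphi^\top$ is symmetric, and
its eigenvalues on $\HH$ lie in $(0,1]$. Since $h(0)=0$, it follows that
$h$ is $1$-Lipschitz and that, for some $\kappa>0$,
\[
|z+\gamma h(z)|\le(1-\kappa\gamma)|z|\qquad\text{for }|z|\le4r,\ \gamma\in[0,1].
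\]
Suppose that $E_n(\varepsilon)$ does not occur and $\Gamma_{n+1}\le\varepsilon$.
Within the window, and as long as $Z$ stays in $K$, Lemma \ref{lem:dec}
gives $|B_t-B_n|\le C_1\varepsilon$. For small $\varepsilon$, the vector
$\widetilde Z_t:=Z_t-(B_t-B_n)$ then satisfies, by \eqref{eq:B},
\[
|\widetilde Z_t|\le(1-\kappa\Gamma_t)|\widetilde Z_{t-1}|+C_1\varepsilon\Gamma_t .
\]
Hence $|Z_t|\le e^{-\kappa(T_t-T_n)}|Z_n|+3C_1\varepsilon$. We iterate over
consecutive windows. Each complete window contracts by at least
$e^{-\kappa}$, so the errors add up to at most $C\varepsilon$. As long as the
resulting bound holds we have $|Z_t|\le2r$, and so $Z_{t+1}\in K$. The
restriction to $K$ is therefore never violated.
\end{proof}

Let $k(n)$ be the stage of step $n+1$, and let
$\alpha_n:=n-\tau_{k(n)-1}$ be the age of this stage at time $n$. For
$A\subset\HH$, let $L^A(n)$ be the number of steps $t>n$ of stage $k(n)$
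such that $Z_n,\dots,Z_{t-1}\in A$. We abbreviate $L^A_k:=L^A(\tau_{k-1})$.

\begin{lem}\label{lem:short}
Let $c>0$ and let $A\subset\{R<c\}$ be compact. There are $\gamma_A,C>0$
such that, for every finite stopping time $\nu$, on
$\{\Gamma_{\nu+1}\le\gamma_A\}$,
\[
P(L^A(\nu)>\ell\,|\,\F_\nu)\le Ce^{-\ell/C}\qquad
\text{if }\ell\ge C\alpha_\nu\text{ and }m\text{ divides }\alpha_\nu+\ell .
\]
Consequently $E[L^A(\nu)^j\,|\,\F_\nu]\le C(m+\alpha_\nu)^j$ for $j=1,2$.
\end{lem}

\begin{proof}
Let $\max_AR=c-\eta$. If $L^A(\nu)>\ell$, the test \eqref{eq:flat2} fails
at time $\nu+\ell$ and $Z_\nu,\dots,Z_{\nu+\ell}\in A$. The subadditivity of
$\rho$ and Lemma \ref{lem:dec} with unit weights give
\[
c\ell<\alpha_\nu+(c-\eta)\ell+d\Big|\sum_{t=\nu+1}^{\nu+\ell}
\Delta M_t\ind_{\{Z_{t-1}\in A\}}\Big|+C(1+\gamma_A\ell).
\]
Choose $\gamma_A$ with $C\gamma_A\le\eta/2$. For $\ell\ge4\alpha_\nu/\eta$ the
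martingale term is then at least $\eta\ell/4-C$, and \eqref{eq:azuma}
gives the tail bound. The moment bounds follow by summation.
\end{proof}

\subsection{Proof of Theorem \ref{th:conv}}

\noindent{\bf First step: the steps decay polynomially.}
By Lemma \ref{lem:stab}(b) and the Borel--Cantelli lemma, almost surely
$\max_{t\le n}|Z_t|\le n^{2/3}$ for large $n$. By \eqref{eq:flat2}, a test
of stage $j$ that fails at length $\ell$ before time $n$ then satisfies
$c_j\gamma_j\ell<2dn^{2/3}$. If step $n$ belongs to stage $k$, it follows
that
\[
n\le k\Big(m+\frac{2dn^{2/3}}{c_k\gamma_k}\Big),\qquad\text{and so}\qquad
n^{1/3}\le\frac{Ck}{c_k\gamma_k}\le C\gamma_k^{-q-1}.
\]
Thus every stage ends, and $\Gamma_{n+1}\le n^{-1/(3q+4)}$ for large $n$.

\smallskip\noindent{\bf Second step: convergence.}
On $\{T_\infty<\infty\}$, the sequence $Z_n$ converges by \eqref{eq:Z}. On
$\{T_\infty=\infty\}$, it visits $\{|z|\le r\}$ infinitely often, by Lemma
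\ref{lem:stab}(a). By the first step and \eqref{eq:En}, for each small
$\varepsilon$ only finitely many events $E_n(\varepsilon)$ occur. Lemma
\ref{lem:trap} then gives $\limsup_n|Z_n|\le C\varepsilon$. Hence $Z_n\to0$
almost surely on $\{T_\infty=\infty\}$.

\smallskip\noindent{\bf Third step: location of the limit.}
The trajectory of $Z$ is now known to be bounded, and $T_n/n\to0$. Lemma
\ref{lem:dec} with unit weights and the strong law for martingales with
bounded increments give $n^{-1}\sum_{t\le n}f(X_t)\to h(Z_\infty)$ almost
surely. Adding the inequalities \eqref{eq:flat2} over the stages, we get
\[
R(Z_\infty)=\lim_k\rho\Big(\frac1{\tau_k}\sum_{t\le\tau_k}f(X_t)\Big)
\le\lim_k\frac1{\tau_k}\sum_{j\le k}c_jL_j=c .
\]
\qed

\subsection{Proof of Theorem \ref{th:dich}}

If $\sum_k\gamma_k=\infty$, then $T_\infty=\infty$. If $c=0$, then
$R(Z_\infty)=0$. So part (a) follows from Theorem \ref{th:conv}.

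From now on let $\sum_k\gamma_k<\infty$ and $c>0$. In this proof constants
may depend on $m$.

\smallskip\noindent{\bf First step: $T_\infty$ is finite.}
Let $A\subset\{R<c\}$ be a closed ball centered at $0$. By Lemma
\ref{lem:short}, $\sum_k\gamma_kL_k^A<\infty$ almost surely. On
$\{T_\infty=\infty\}$ we have $Z_n\to0$, so $L_k=L_k^A$ for large $k$, and
then $T_\infty=\sum_k\gamma_kL_k<\infty$. Hence this event is negligible.

\smallskip\noindent{\bf Second step: localization.}
Fix $i\ne j$, and set $\mathbf a:=\mathbf e_i-\mathbf e_j$ and
$Y_n:=\mathbf a^\top Z_n$. We must show that
$P(Y_\infty=0,\,R(Z_\infty)<c)=0$; since $R(0)=0<c$, this also gives
$P(Z_\infty=0)=0$. Up to a null set, this event is covered by countably
many events of the form
\[
G:=\{Z_n\in A\text{ for all }n\ge n_0,\quad\Gamma_{n_0+1}\le\gamma_A,\quad
T_\infty-T_{n_0}\le1,\quad Y_\infty=0\},
\]
where $A$ is a closed ball on which $R<c$ and $|\mathbf a^\top h|<1/2$.

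Since $d\ge3$ and $Q$ is irreducible and reversible, there are states
$y,y'$ with $I(y)\in\{i,j\}$, $I(y')\notin\{i,j\}$ and $Q(y,y')Q(y',y)>0$.
They satisfy
\begin{equation}\label{eq:edge}
|\mathbf a^\top(f(y)+f(y'))|=1 .
\end{equation}
We claim that $\mathbf a^\top\Sigma(z)\mathbf a>0$ for $z\in A$. Otherwise
$\mathbf a^\top g(z,x')=\mathbf a^\top Pg(z,x)$ whenever $P_z(x,x')>0$, and so
\[
\mathbf a^\top(f(x')-h(z))=\mathbf a^\top\big(Pg(z,x)-Pg(z,x')\big).
\]
Adding this identity for the moves $y\to y'$ and $y'\to y$ gives
$\mathbf a^\top(f(y)+f(y'))=2\mathbf a^\top h(z)$, which contradicts
\eqref{eq:edge}. By continuity,
\begin{equation}\label{eq:nondeg}
\min_{z\in A}\mathbf a^\top\Sigma(z)\mathbf a=:2\delta>0 .
\end{equation}

\smallskip\noindent{\bf Third step: on $G$, the process $Y$ is no larger than
the remaining noise.}
Define
\[
s_k^2:=\sum_{l\ge k}\gamma_l^2,\qquad
\sigma_n^2:=s_{k(n)}^2+\alpha_n\gamma_{k(n)}^2,\qquad
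W^n_t:=\sum_{s=n+1}^t\Gamma_s\,\mathbf a^\top\Delta M_s\,\ind_{\{Z_n,\dots,Z_{s-1}\in A\}} .
\]
On $\{\Gamma_{n+1}\le\gamma_A\}$, Doob's inequality and Lemma \ref{lem:short}
yield
\begin{equation}\label{eq:doob}
E\big[\sup_t|W^n_t|^2\,\big|\,\F_n\big]\le
C\,E\Big[\sum_{s>n}\Gamma_s^2\ind_{\{Z_n,\dots,Z_{s-1}\in A\}}\,\Big|\,\F_n\Big]\le C\sigma_n^2 .
\end{equation}
The logarithmic mean of $\varphi_i$ and $\varphi_j$ is at most $1/2$, and
$z_i-z_j=\log(\varphi_j/\varphi_i)$. Hence
$|\mathbf a^\top h(z)|\le|\mathbf a^\top z|/2$. Put
$Y^*_n:=\sup_{t\ge n}|Y_t|$ and
$B_n^*:=\sup_{t\ge n}|\mathbf a^\top(B_t-B_n)|$. On $G$ and for $n\ge n_0$,
the drift in \eqref{eq:B} contributes at most $Y_n^*/2$ in total to $Y$
after time $n$. Since $Y_\infty=0$, we get $Y_n^*\le2B_n^*+Y_n^*/2$.
Conversely, $B_n^*\le3Y_n^*$. By Lemma \ref{lem:dec},
$|\mathbf a^\top(B_t-B_n)-W_t^n|\le C\Gamma_{n+1}$ on $G$. Therefore, on $G$,
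\begin{equation}\label{eq:compare}
Y_n^*\le4\sup_t|W_t^n|+C\Gamma_{n+1},\qquad
\sup_t|W_t^n|\le3Y_n^*+C\Gamma_{n+1}.
\end{equation}
As $\Gamma_{n+1}\le\sigma_n$, the first inequality and \eqref{eq:doob} give a
constant $K_0$, independent of $n_0$, such that $P(G|\F_n)\le1/2$ on
$\{|Y_n|>K_0\sigma_n\}$. By L\'evy's zero-one law, almost surely on $G$ we
have $|Y_n|\le K_0\sigma_n$ for large $n$. Since $G$ increases with $n_0$,
it is enough to show, for every $n_0$, that
\[
G':=G\cap\{|Y_n|\le K_0\sigma_n\text{ for all }n\ge n_0\}
\]
is negligible. By L\'evy's law again, this follows if there is
$\varepsilon>0$ such that, for infinitely many $k$,
\begin{equation}\label{eq:goal}
P(G'\,|\,\F_{\tau_{k-1}})\le1-\varepsilon\qquad
\text{on }\{\tau_{k-1}\ge n_0,\ Z_{\tau_{k-1}}\in A\}.
\end{equation}

\smallskip\noindent{\bf Fourth step: proof of \eqref{eq:goal} when
$b:=\sup_ks_k/\gamma_k<\infty$.}
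From time $\tau_{k-1}$, prescribe the following path: go to $y$ by a
shortest $Q$-path, and then alternate between $y'$ and $y$. A bin other
than $I(y)$ and $I(y')$ can be visited only in the first $|\X|$ steps. By
\eqref{eq:flat}, a stage that ends along this path must begin within
those steps and have length at most $d|\X|/(1-c_1)$. So no stage ends
after the first $\ell_0:=|\X|+\lceil d|\X|/(1-c_1)\rceil$ steps of the path.

Let $n:=\tau_{k-1}+\ell_0$ and $n':=n+2\ell$. Along the path
$k(n)=k(n')=:k'$, and by \eqref{eq:edge}
\[
|Y_{n'}-Y_n|=\ell\gamma_{k'},\qquad
\max\{\sigma_n,\sigma_{n'}\}\le\gamma_{k'}\sqrt{b^2+\ell_0+2\ell}.
\]
For a large fixed $\ell$, this is incompatible with $G'$. During these
$\ell_0+2\ell$ steps, $Z$ stays in a fixed compact set. Hence the path has
conditional probability at least some $\varepsilon>0$ independent of $k$,
and \eqref{eq:goal} holds.

\smallskip\noindent{\bf Fifth step: proof of \eqref{eq:goal} when
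$\sup_ks_k/\gamma_k=\infty$.}
Let $k\to\infty$ along a subsequence with $\gamma_k/s_k\to0$. We condition on
$\F_\nu$, where $\nu:=\tau_{k-1}$, and write $W:=W^\nu$. By Lemma
\ref{lem:short},
\[
P\Big(\sup_{l\ge k}\gamma_l^2L_l^A>s_k^2\,\Big|\,\F_\nu\Big)
\le C\sum_{l\ge k}\frac{\gamma_l^4}{s_k^4}\le C\frac{\gamma_k^2}{s_k^2}.
\]
On $G'$ and outside this event, $\sigma_n^2\le2s_k^2$ for all $n\ge\nu$. Then
\eqref{eq:compare} gives $\sup_t|W_t|\le5K_0s_k$ for large $k$.

Next we apply Lemma \ref{lem:dec} to $F=\mathbf a^\top v\,\mathbf a$, with the
weights $\Gamma_t^2$. Using \eqref{eq:nondeg} and
$\sum_{t>\nu}\Gamma_t^2\ge s_k^2$, we find that on $G'$ the predictable
quadratic variation of $W$ satisfies
\[
\langle W\rangle_\infty\ge2\delta s_k^2-C\gamma_k^2-
\Big|\sum_{t>\nu}\Gamma_t^2\Delta M_t^F\ind_{\{Z_\nu,\dots,Z_{t-1}\in A\}}\Big|.
\]
By \eqref{eq:doob}, the last sum has conditional second moment at most
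$C\gamma_k^2s_k^2$. Altogether,
\[
P(G'\,|\,\F_\nu)\le P\Big(\sup_t|W_t|\le5K_0s_k,\
\langle W\rangle_\infty\ge\delta s_k^2\,\Big|\,\F_\nu\Big)+C\frac{\gamma_k^2}{s_k^2}.
\]
The increments of $W/s_k$ are at most $C\gamma_k/s_k$, which tends to $0$.
Lemma \ref{lem:escape} now gives \eqref{eq:goal}.
\qed

\subsection{Proof of Theorem \ref{th:size}}

Here constants do not depend on $m$, and ``w.h.p.'' means with
probability tending to $1$ as $m\to\infty$. Let $k_0,k_1,k_2$ be the first
indices for which $\gamma_k$ is at most $m^{-0.3}$, $m^{-0.7}$ and $m^{-2}$,
respectively. They are $O(\log m)$. Fix a closed ball $A\subset\{R<c\}$
centered at $0$.

\smallskip\noindent{\bf First step: the first $k_2$ stages have length $m$.}
By Lemma \ref{lem:stab}(b), w.h.p.\ $|Z_t|\le m^{0.6}$ for all $t\le k_2m$.
For $k\le k_0$ we have $c\gamma_km\ge c\beta m^{0.7}$. By \eqref{eq:flat2},
these stages end at their first test.

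Stage $k_0$ increases $T$ by at least $\beta m^{0.7}$. By Lemma
\ref{lem:stab}(a) and Markov's inequality, w.h.p.\ $Z$ enters
$\{|z|\le r\}$ during the first half of this stage. Lemma \ref{lem:trap}
with $\varepsilon=m^{-0.1}$, together with a union bound in \eqref{eq:En},
shows that w.h.p.\ $|Z_t|\le Cm^{-0.1}$ for $k_0m\le t\le k_2m$. In
particular $Z_t\in A$ at these times. Lemma \ref{lem:short} with $\ell=m$
then shows that w.h.p.\ $\tau_k=km$ for all $k\le k_2$.

Stage $k_1$ increases $T$ by at least $\beta m^{0.3}$. A second application
of Lemma \ref{lem:trap}, from time $(k_1-1)m$ and with
$\varepsilon=m^{-0.3}$, gives w.h.p.
\begin{equation}\label{eq:small}
|Z_t|\le Cm^{-0.3}\qquad\text{for }k_1m\le t\le k_2m .
\end{equation}

\smallskip\noindent{\bf Second step: the later stages are negligible.}
From $\tau_{k_2}$ up to and including its exit from $A$, the process $Z$
moves by at most $\sum_{k>k_2}\gamma_kL_k^A$. By Lemma \ref{lem:short}, this
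sum has mean $O(1/m)$. So w.h.p.\ $Z$ never leaves $A$, and
$|Z_\infty-Z_{k_2m}|\le m^{-0.6}$.

\smallskip\noindent{\bf Third step: linearization.}
For $k_1m<t\le k_2m$, define the deterministic weights
\[
w_t:=\gamma_{\lceil t/m\rceil}\prod_{s=t+1}^{k_2m}\Big(1-\frac{\gamma_{\lceil s/m\rceil}}d\Big).
\]
By telescoping, $\sum_tw_t\le d$. Within stage $k$ the weights are monotone
and at most $\gamma_k$. So their maximum and their total variation are
$O(m^{-0.7})$. Since $h(z)=-z/d+O(|z|^2)$, we have
\[
Z_t=(1-\Gamma_t/d)Z_{t-1}+\Gamma_t\big(\xi_t+O(|Z_{t-1}|^2)\big).
\]
We iterate this from $k_1m$ to $k_2m$. The initial value is multiplied by
at most $\exp(-\beta^2m^{0.3}/d)$. By \eqref{eq:small}, Lemma \ref{lem:dec}
and the second step, w.h.p.
\begin{equation}\label{eq:lin}
Z_\infty=\sum_tw_t\,\Delta M_t\ind_{\{Z_{t-1}\in A\}}+O(m^{-0.6}).
\end{equation}

\smallskip\noindent{\bf Fourth step: the asymptotic covariance.}
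Let $x_k:=m\gamma_k/d$. Since $m\sum_{k>k_1}\gamma_k^2\to0$ and
$\sum_{k>k_2}x_k\to0$, summing a geometric series in each stage gives
\[
m\sum_tw_t^2=(1+o(1))\frac{d^2}2\sum_{k=k_1+1}^{k_2}x_k(1-e^{-2x_k})
\exp\Big(-\frac{2\beta x_k}{1-\beta}\Big)=d^2\psi_\beta(m\gamma_1/d)+o(1).
\]
The last equality holds because $x_{k_1}\to\infty$ and $x_{k_2}\to0$.

Now apply Lemma \ref{lem:dec} to $F=v$, with the weights $mw_t^2$. Their
sum is bounded, while their maximum and total variation tend to $0$. So
both the remainder and the martingale part vanish in probability. By
\eqref{eq:small} and the continuity of $\Sigma$,
\[
m\sum_tw_t^2\,v(Z_{t-1},X_{t-1})\ind_{\{Z_{t-1}\in A\}}
-d^2\psi_\beta(m\gamma_1/d)\,\Sigma(0)\ \longrightarrow\ 0
\]
in probability. Finally, $\max_t\sqrt m\,w_t\to0$. The conclusion follows
from \eqref{eq:lin} and Theorem \ref{th:mclt}.
\qed

\section{Proof of the result for statistical applications}\label{sec:proofs-stat}

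We have $\widehat p_t=u(Z_t)$, where
$u_i(z):=p_ie^{z_i}/\sum_jp_je^{z_j}$. Take
$F_i(z,x):=u_i(z)\ind_{\{I(x)=i\}}$. Then
\[
\overline F_i(z)=u_i(z)\varphi_i(z)=p_i\lambda(z),\qquad
\lambda(z):=\Big(\sum_jp_je^{z_j}\Big)^{-1}\Big(\sum_je^{-z_j}\Big)^{-1},
\]
and $\Delta M_t^F=\mathrm{diag}(u(Z_{t-1}))\Delta M_t$. Since $Z$ is bounded
and $T_\infty<\infty$, Lemma \ref{lem:dec} with unit weights gives almost
surely
\[
N_n=\lambda_np+\frac1nM_n^F+O\Big(\frac1n\Big),\qquad
\lambda_n:=\frac1n\sum_{t\le n}\lambda(Z_{t-1})\longrightarrow\lambda(Z_\infty)>0,
\]
where $M_n^F:=\sum_{t\le n}\Delta M_t^F=o(n)$. This proves the first claim.

Stop $M^F$ when $Z$ leaves a compact set $K$, and let $\Omega_K$ be the
event that this never happens. By Lemma \ref{lem:dec}, the predictable
covariance of the stopped martingale, divided by $n$, converges almost
surely to
\[
\ind_{\Omega_K}\,\mathrm{diag}(u(Z_\infty))\,\Sigma(Z_\infty)\,\mathrm{diag}(u(Z_\infty)).
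\]
We apply Theorem \ref{th:mclt} and let $K$ increase to $\HH$, so that
$P(\Omega_K)\to1$. It follows that $M_n^F/\sqrt n$ converges stably to the
centered Gaussian kernel with this covariance, without the indicator.
Moreover,
\[
\log N_{n,i}-\log p_i=\log\lambda_n+\frac{M^F_{n,i}}{np_i\lambda_n}+o_P(n^{-1/2}).
\]
The projection $\Pi$ removes the common term $\log\lambda_n$. Since
$u_i/(p_i\lambda)=1/\varphi_i$, the second claim follows.
\qed

\appendix

\section{Proof of Lemma \ref{lem:stab}}\label{app:stab}

We prove the lemma for any $d\ge1$ and for a larger class of processes.
A \emph{run} is the process \eqref{eq:update}, with any initial condition,
in which $\Gamma_{n+1}\in[0,1]$ is any function of $(X_0,\dots,X_n)$ that is
non-increasing in $n$. Given $\F_n$, the future of a run is again a run.

Statement (a) implies
\begin{equation}\label{eq:rec}
\liminf_n|Z_n|<\infty\qquad\text{almost surely.}
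\end{equation}
Indeed, $Z_n$ converges if $T_\infty<\infty$, and otherwise it returns
infinitely often to $\{|z|\le r\}$. We argue by induction on $|\X|$. The
case $d=1$ is trivial, because $Z_n=0$. So let $d\ge2$, and assume
\eqref{eq:rec} for all systems with fewer states.

\smallskip\noindent{\bf First step: a run almost surely leaves every proper
subset $\Lambda$ of $\X$.}
We may assume that $\Lambda$ contains $X_0$ and is connected for $Q$.
Replacing the proposals that leave $\Lambda$ by holding gives a smaller
irreducible reversible system, whose bins are those that meet $\Lambda$.
Until its exit, our run can be coupled to coincide with a run of this
system.

Suppose that there is no exit. By \eqref{eq:rec}, the differences between
the penalties of the bins meeting $\Lambda$ are bounded along a subsequence
of times. These penalties never decrease, and those of the other bins
are frozen. Along the subsequence, the conditional probability of leaving
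$\Lambda$ within $|\X|$ steps is therefore bounded away from $0$. By
L\'evy's zero-one law, the event of no exit is negligible.

\smallskip\noindent{\bf Second step: uniformity.}
Let $\varepsilon:=1/(8d)$. We claim that for each $a\ge0$ there is an integer
$\ell(a)\ge1$ with the following property. If $S$ is a non-empty proper
set of bins and $\max_j\theta_{0,j}-\min_{i\in S}\theta_{0,i}\le a$, then
every run is outside $I^{-1}(S)$ at some time $n\le\ell(a)$, with
probability at least $1-\varepsilon$.

Raising the penalties outside $S$ to the maximal one only delays the
exit. After a common shift, we may thus assume $\theta_0\in[-a,0]^d$. The
step rules form a closed subset of a countable product of copies of
$[0,1]$, and hence a compact set. The probability of no exit by time
$\ell$ is continuous in $\theta_0$ and in the step rule. By the first step,
it decreases to $0$ as $\ell\to\infty$. Dini's theorem proves the claim.

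\smallskip\noindent{\bf Third step: a drift inequality.}
Set $a_1:=0$ and, for $s=1,\dots,d-1$,
\[
\ell_s:=\ell(a_s)/\varepsilon,\qquad b_s:=\ell_s+\log(\ell_s/\varepsilon),\qquad
a_{s+1}:=a_s+b_s .
\]
Let $\bar\ell:=\max_s\ell_s$. Choose $r\ge1$ such that $|Z_n|>r$ implies
$\max_i\theta_{n,i}-\min_i\theta_{n,i}>a_d$.

Suppose that $|Z_n|>r$, and order the penalties decreasingly. There is a
first $s$ for which the gap between the $s$-th and the $(s+1)$-th is at
least $b_s$. Let $S$ be the set of the top $s$ bins; their penalties differ
by at most $a_s$. Consider the next $\ell:=\ell_s$ steps. During them the
maximal penalty stays in $S$. Each step from outside $I^{-1}(S)$ enters
this set with probability at most $e^{\ell-b_s}=\varepsilon/\ell$. By the
second step, the number $H$ of these steps spent in $I^{-1}(S)$ satisfies
\[
E[H\,|\,\F_n]\le\ell(a_s)+2\varepsilon\ell=3\varepsilon\ell .
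\]
For $i\in S$,
\[
(\Pi\theta_{n+\ell})_i-(\Pi\theta_n)_i\le\Gamma_{n+1}\Big(H-\frac\ell d\Big)
+\ell\,(\Gamma_{n+1}-\Gamma_{n+\ell+1}).
\]
Define $V_n:=\max_i(\Pi\theta_n)_i+\bar\ell\,\Gamma_{n+1}\ge0$. Since
$T_{n+\ell}-T_n\le\ell\Gamma_{n+1}$, we obtain
\begin{equation}\label{eq:drift}
E\Big[V_{n+\ell}+\frac{T_{n+\ell}}{2d}\,\Big|\,\F_n\Big]\le V_n+\frac{T_n}{2d}
\qquad\text{on }\{|Z_n|>r\}.
\end{equation}

\smallskip\noindent{\bf Fourth step: conclusion.}
Note that $V_n\le|Z_n|+C$ and $|Z_n|\le dV_n+C$. We observe the run in
blocks, of the length $\ell$ just defined when $|Z_n|>r$, and of length $1$
otherwise.

Start the blocks at $\nu$. By \eqref{eq:drift}, $V+(T-T_\nu)/(2d)$ is a
non-negative supermartingale along them, until a block begins in
$\{|z|\le r\}$. Optional stopping gives (a).

Now start the blocks at $0$. The increments of $V$ over blocks are bounded,
and their conditional means are non-positive outside $\{|z|\le r\}$. Let
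$\mathcal M$ be the martingale formed by the centered increments. By
considering the last block that begins in $\{|z|\le r\}$, if any, we get
$\max_{t\le n}V_t\le C+2\max_{j\le n}|\mathcal M_j|$. So (b) follows from
\eqref{eq:azuma}. The induction is complete.
\qed

\section{Martingale estimates and stable convergence}\label{app:mart}

We use Azuma's inequality in the following form. Let $M$ be an
$\mathbb R^d$-valued martingale with $M_0=0$. If $|\Delta M_t|\le b_t$, where
$(b_t)$ is predictable and $\sum_tb_t^2\le b$ for a constant $b$, then
\begin{equation}\label{eq:azuma}
P\big(\sup_t|M_t|>x\big)\le2d\exp\big(-x^2/(2db)\big).
\end{equation}
L\'evy's zero-one law states that $P(G|\F_n)\to\ind_G$ almost surely, for
every $G\in\bigvee_n\F_n$.

A sequence $(Y_n)$ converges \emph{stably} to a random probability measure
$\mathcal K$ if $E[\ind_G\,\phi(Y_n)]\to E[\ind_G\int\phi\,d\mathcal K]$ for
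every event $G$ and every bounded continuous $\phi$. The next theorem
follows from \cite[Corollary 3.1]{HH}, the remarks following it, and the
Cram\'er--Wold device.

\begin{theo}\label{th:mclt}
Let $(\Delta_{n,t})_t$ be vector martingale differences for each $n$, bounded
by constants that tend to $0$ as $n\to\infty$. Suppose that the sum of their
conditional covariances converges in probability to a matrix $\Sigma$. If
$\Sigma$ is deterministic, then $\sum_t\Delta_{n,t}\to\mathcal N(0,\Sigma)$ in
distribution. If all the rows have the same filtration, then $\Sigma$ may
be random and the convergence is stable.
\end{theo}

We end with the elementary estimate used in the proof of Theorem
\ref{th:dich}.

\begin{lem}\label{lem:escape}
For all $K,\delta>0$ there is $\varepsilon>0$ such that every real martingale
$W$ with $W_0=0$ and $|\Delta W_t|\le\varepsilon$ satisfies
\[
P\big(\sup_t|W_t|\le K,\ \langle W\rangle_\infty\ge\delta\big)\le1-\varepsilon .
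\]
\end{lem}

\begin{proof}
Choose $\lambda\ge1$ with $e^{\lambda(K+1)-\lambda^2\delta/4}\le1/2$, and set
$\varepsilon:=\min\{1/\lambda,\ e^{-\lambda(K+1)}/2\}$. We have
$e^x\ge1+x+x^2/3$ for $|x|\le1$, and $1+x/3\ge e^{x/4}$ for $0\le x\le1$.
Hence $\exp(\lambda W_t-\lambda^2\langle W\rangle_t/4)$ is a submartingale.
Stopped when $|W|$ first exceeds $K$, it is bounded by $e^{\lambda(K+1)}$.
If $G$ denotes the event in the statement, its limit is at most $1/2$ on
$G$. Thus $1\le1/2+e^{\lambda(K+1)}P(G^c)$, which gives the claim.
\end{proof}

\end{document}
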